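# Compressible Euler equations with critical time-dependent damping: global well-posedness below the threshold $\mu=2\varepsilon^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the compressible Euler system in $\mathbb R^d$, $d\ge2$, with friction $\mu/(1+t)$ and relaxation parameter $\varepsilon$. Crin-Barat, Pan, Shou and Zhu proved global well-posedness near equilibrium in the critical space $\dot B^{d/2}_{2,1}\cap\dot B^{d/2+1}_{2,1}$ when $m:=\mu/\varepsilon^2>2$. In the same space, without irrotationality or spatial localization, we lower this condition to $m>5/3$ for $d=2$ and to $m>1+1/d$ for $d\ge3$. The initial Lipschitz norm may be large. For irrotational flows we reach $m>3/2$ for $d=2$ and $m>1$ for $d=3,4,5$, and a blow-up theorem shows that these thresholds are sharp for $d=2,3$. The main tool is a Strichartz estimate for sound waves on a Lipschitz background, with a loss of $\frac1{2d}+$ derivatives when $d\ge3$.

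## 1. Introduction

### 1.1. Presentation of the model and aims of the paper

A friction proportional to $1/t$ respects the scaling of gas dynamics. Whether it prevents shocks therefore depends on the size of its coefficient. We consider
$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\\
\varepsilon^2\partial_t(\rho u)+\varepsilon^2\operatorname{div}(\rho u\otimes u)+\nabla P(\rho)+\dfrac{\mu}{1+t}\rho u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{cases}\tag{1.1}
$$
in $\mathbb R^d$, near a constant state $(\bar\rho,0)$ with $\bar\rho>0$. The pressure $P$ is smooth on $(0,\infty)$ and $P'>0$. After rescaling, $\mu$ and $\varepsilon$ enter only through
$$m:=\mu/\varepsilon^2 .$$

Crin-Barat, Pan, Shou and Zhu [4, Theorem 3.1] proved global well-posedness in critical Besov spaces for the friction $\mu(1+t)^{-\lambda}$. They allow every $\mu>0$ when $\lambda<1$. In the critical case $\lambda=1$, which is (1.1), they require $m>2$ and data of size $O((1-2/m)^4)$.

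Our aim is to show that $m=2$ is not the threshold when $d\ge2$. The following table summarizes the results, all in the data space of [4].

| | Global in [4] | Global, all flows | Global, irrotational | Obstruction |
|---|---|---|---|---|
| $d=2$ | $m>2$ | $m>5/3$ | $m>3/2$ | blow-up for $m<3/2$ |
| $d=3$ | $m>2$ | $m>4/3$ | $m>1$ | blow-up for $m<1$ |
| $d\ge4$ | $m>2$ | $m>1+1/d$ | $m>1$ if $d\le5$ | no $L^1_tL^\infty_x$ bound on $\nabla u$ for $m\le1$ |

### 1.2. Literature review

#### 1.2.1. Critical damping

The linear wave equation with damping $\mu/(1+t)$ was analyzed by Wirth [18]. For (1.1) in one dimension, Pan [13] proved global existence for $m>2$ and blow-up for $m\le2$. For $d=2,3$, Hou and Yin [8] and Hou, Witt and Yin [7] obtained global solutions for $m>3-d$. Their data are smooth, irrotational and compactly supported. Theorem 3.3 below shows that, in part of that range, the smallness condition must depend on the support.

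For general data in translation-invariant spaces, the best condition we know of is $m>2$, from [4]. The subsequent paper of Crin-Barat, Shou and Zhu [5] treats general partially dissipative systems and general coefficients. In the critical case it assumes that the damping constant is sufficiently large.

#### 1.2.2. Link with rough quasilinear wave equations

By scaling, the long-time problem for (1.1) resembles a local problem with data of regularity $\frac d2+\frac m2$. Thus $m=2$ corresponds to the classical exponent $\frac d2+1$, and smaller $m$ requires dispersion.

Strichartz estimates for rough metrics go back to Bahouri and Chemin [1] and Tataru [16]. From them we borrow the device of smoothing the coefficients and subdividing time. For metrics with gradient in $L^1_tL^\infty_x$, Tataru's $L^2_tL^\infty_x$ estimate loses $1/6$ of a derivative. Our Proposition 5.1 has his exponents for $d=2,3$ and a smaller loss for $d\ge4$. We have not found the latter in the literature.

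Our proof uses commutators rather than a parametrix. Related ideas appear in Klainerman's vector field approach [9] and in the work of Koch, Smith and Tataru [10] on energy propagation for Lipschitz metrics. For irrotational flows we use the theorem of Smith and Tataru [15]. The local theory of rough undamped Euler flows with smoother vorticity is developed in [6, 17].

The blow-up proof uses Sideris's averaging method [14] with an exponential test function, as in Yordanov and Zhang [19] and Lai and Schiavone [11]. We apply it to thin slabs, which have the geometry of Lindblad's counterexamples [12].

### 1.3. Outline of the paper

Section 2 rescales the system and fixes notation, and Section 3 states the results. Section 4 proves global existence, using the dispersive estimates of Section 5. Section 6 treats weak damping. The Appendix contains the commutator estimates.

## 2. Spectral analysis and functional framework

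### 2.1. Rescaling and spectral analysis

Let $\bar c=\sqrt{P'(\bar\rho)}$. Take $1+t$ and $\varepsilon x/\bar c$ as new variables, again denoted by $t$ and $x$, and set
$$
a=\frac1{\bar c}\int_{\bar\rho}^{\rho}\frac{\sqrt{P'(r)}}{r}\,dr,\qquad v=\frac{\varepsilon u}{\bar c},\qquad c=c(a)=\frac{\sqrt{P'(\rho)}}{\bar c}.
$$
With $\mathcal D=\partial_t+v\cdot\nabla$, the unknown $U=(a,v)$ solves
$$
\mathcal Da+c\operatorname{div}v=0,\qquad \mathcal Dv+c\nabla a+\frac mt v=0,\qquad U(1)=U_0. \tag{2.1}
$$
The equations are invariant under
$$U\mapsto U^T(t,x):=U(Tt,Tx).\tag{2.2}$$
We write $\omega=\operatorname{curl}v=(\partial_kv_l-\partial_lv_k)_{k,l}$.

The acoustic eigenvalues of the linearized system are $-\frac m{2t}\pm\sqrt{\frac{m^2}{4t^2}-|\xi|^2}$. One therefore expects sound waves to decay like $t^{-m/2}$ once $t|\xi|\gg1$, while the vorticity decays like $t^{-m}$. For $1<m\le2$, only the acoustic rate fails to be integrable, and sound waves disperse.

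### 2.2. Functional framework

We use the homogeneous Littlewood–Paley operators $\dot\Delta_j,\dot S_j$ of [2]. We write $U_j=\dot\Delta_jU$, and similarly for $a,v,\omega$. These blocks have Fourier support in $2^j\mathcal C$, where $\mathcal C=\{3/4\le|\xi|\le8/3\}$. We put
$$D=-i\nabla,\qquad \|\cdot\|=\|\cdot\|_{L^2},\qquad \dot B^s=\dot B^s_{2,1},\qquad \mathbb X=\dot B^{d/2}\cap\dot B^{d/2+1}.$$
For solutions of (2.1), define
$$
\mathcal E_{s,\nu}(t)=\sum_j2^{js}\sup_{1\le\tau\le t}(1+2^j\tau)^\nu\|U_j(\tau)\|,\qquad
L(t)=\int_1^t\|U\|_{\dot B^1_{\infty,1}}\,d\tau .
$$

In the original variables, let $W=(\rho-\bar\rho,\varepsilon u)$ and $\ell=\varepsilon/\mu$, so that $\varepsilon^{-1}=m\ell$. Suppose that $1\le m\le M$ and that $\|W\|_{L^\infty}$ is small. Scaling and the composition estimates of [2] give, for $0\le s\le1$,
$$
\begin{gathered}
\|U\|_{\dot B^{d/2+s}}\sim\ell^s\|W\|_{\dot B^{d/2+s}},\qquad
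\|\nabla U\|_{L^\infty}\sim\varepsilon^{-1}\|\nabla W\|_{L^\infty},\\
\|\omega\|_{\dot B^0_{\infty,1}}\sim\|\operatorname{curl}u\|_{\dot B^0_{\infty,1}}.
\end{gathered}\tag{2.3}
$$

## 3. Main results

Set
$$m_2=\frac53,\qquad m_d=1+\frac1d\quad(d\ge3).$$

**Theorem 3.1.** *Let $d\ge2$, $m_d/2<\sigma\le1$ and $M\ge2$. There are $\delta,C>0$, depending only on $d,P,\bar\rho,\sigma,M$, with the following property. Suppose that $2\sigma\le m\le M$ and that $W_0=(\rho_0-\bar\rho,\varepsilon u_0)\in\mathbb X$ satisfies*
$$
\mathcal N_0:=\|W_0\|_{\dot B^{d/2}}+\ell^\sigma\|W_0\|_{\dot B^{d/2+\sigma}}+\|\operatorname{curl}u_0\|_{\dot B^0_{\infty,1}}\le\delta .
$$
*Then (1.1) has a unique global classical solution with $W\in\mathcal C(\mathbb R_+;\mathbb X)$. For all $t\ge0$,*
$$
\begin{aligned}
&\|W(t)\|_{\dot B^{d/2}}+\ell^\sigma(1+t)^\sigma\|W(t)\|_{\dot B^{d/2+\sigma}}\\
&\quad+(1+t)^m\|\operatorname{curl}u(t)\|_{\dot B^0_{\infty,1}}+\frac1\varepsilon\int_0^\infty\|\nabla W\|_{L^\infty}d\tau\le C\mathcal N_0 .
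\end{aligned}\tag{3.1}
$$
*Moreover, with $\nu=\min\{1,m/2\}$,*
$$
\ell(1+t)^\nu\|W(t)\|_{\dot B^{d/2+1}}+(m-2)_+\,\ell\int_0^t\|W\|_{\dot B^{d/2+1}}d\tau
\le C\big(\|W_0\|_{\dot B^{d/2}}+\ell\|W_0\|_{\dot B^{d/2+1}}\big).\tag{3.2}
$$

Since large $m$ is covered by [4], we obtain a statement uniform in the relaxation parameter.

**Corollary 3.1.** *Let $d\ge2$, $\mu>0$ and $m_0>m_d$. There is $\delta_0>0$, independent of $\varepsilon$, such that (1.1) has a unique global solution with $W\in\mathcal C(\mathbb R_+;\mathbb X)$ whenever*
$$0<\varepsilon\le1,\qquad\mu\ge m_0\varepsilon^2,\qquad\|W_0\|_{\dot B^{d/2}}+\varepsilon\|W_0\|_{\dot B^{d/2+1}}\le\delta_0 .$$

**Remark 3.1.** In particular, the factor $(1-2/m)^4$ in the smallness condition of [4] disappears for $d\ge2$, and $\mu=2\varepsilon^2$ is allowed.

**Remark 3.2.** For $\sigma<1$, the critical norm need not be small. Take $u_0=0$ and $\rho_0-\bar\rho=k^{-\gamma}\phi(kx)$, with $0\ne\phi\in C_c^\infty$ and $\sigma<\gamma<1$. As $k\to\infty$, we have $\mathcal N_0\to0$ while $\|\nabla\rho_0\|_{L^\infty}\to\infty$.

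For irrotational flows the threshold is lower. Set $m_2^*=3/2$ and $m_3^*=m_4^*=m_5^*=1$.

**Theorem 3.2.** *Let $2\le d\le5$. For data with $\operatorname{curl}u_0=0$, Theorem 3.1 and Corollary 3.1 hold with $m_d^*$ in place of $m_d$.*

The last result limits any further improvement.

**Theorem 3.3.** *Fix $\mu,\varepsilon>0$.*

1. *Let $2\le d\le4$ and $m<(5-d)/2$. Assume that $P$ is convex and $P''(\bar\rho)>0$. There is a sequence of data with $u_0=0$ and $\rho_0-\bar\rho\in C_c^\infty$ tending to $0$ in every $H^k$, none of which has a global $C^1$ solution with positive density.*
2. *Let $d\ge2$ and $m\le1$. Every global solution with $W\in\mathcal C(\mathbb R_+;\mathbb X)$, $\rho>0$ and $\operatorname{curl}u_0\not\equiv0$ satisfies $\int_0^\infty\|\nabla u\|_{L^\infty}dt=\infty$.*

**Remark 3.3.** For such pressure laws, the threshold for irrotational data is thus exactly $3/2$ for $d=2$ and $1$ for $d=3$. We do not decide the endpoints. With vorticity, the best possible value of $m_d$ in Theorem 3.1 lies in $[3/2,5/3]$ for $d=2$ and in $[1,1+1/d]$ for $d\ge3$. We do not determine it.

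## 4. Uniform global existence

### 4.1. A priori estimates

Fix $\kappa\in(0,1/2]$ such that $c(a)$ is defined and lies in $[1/2,2]$ for $|a|\le2\kappa$. In this subsection, $U$ is an $H^\infty$ solution of (2.1) on $[1,t^*]$ with
$$\|U\|_{L^\infty([1,t^*]\times\mathbb R^d)}\le\kappa,\qquad L(t^*)\le1.\tag{4.1}$$
Let $\mathcal N=\|U_0\|_{\dot B^{d/2}}+\|U_0\|_{\dot B^{d/2+\sigma}}+\|\omega(1)\|_{\dot B^0_{\infty,1}}$.

**Proposition 4.1.** *In the setting of Theorem 3.1 or 3.2, assume (4.1) and that $\mathcal N$ is small. Then*
$$\mathcal E_{d/2,\sigma}(t^*)+\sup_{1\le t\le t^*}t^m\|\omega(t)\|_{\dot B^0_{\infty,1}}+L(t^*)\lesssim\mathcal N .$$

The proof rests on three lemmas.

#### 4.1.1. Low- and high-frequency analysis

Write (2.1) as $\partial_tU+A^k(U)\partial_kU+\frac mt(0,v)=0$, with symmetric matrices $A^k$. Then
$$\partial_tU_j+A^k(U)\partial_kU_j+\frac mt(0,v_j)=R_j:=[A^k(U),\dot\Delta_j]\partial_kU.\tag{4.2}$$
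Put $f_j=\|\nabla U\|_{L^\infty}\|U_j\|+\|R_j\|$. By (A.2) and the composition estimate,
$$\sum_j2^{js}f_j\lesssim\|\nabla U\|_{L^\infty}\|U\|_{\dot B^s}\qquad(s>0).\tag{4.3}$$

**Lemma 4.1.** *For $s>0$ and $0\le\nu\le m/2$,*
$$\mathcal E_{s,\nu}(t^*)+\int_1^{t^*}\sum_j2^{js}(1+2^j\tau)^\nu f_j\,d\tau\lesssim\|U_0\|_{\dot B^s}+\|U_0\|_{\dot B^{s+\nu}}.\tag{4.4}$$
*Moreover,*
$$(m-2)_+\int_1^{t^*}\|U\|_{\dot B^{d/2+1}}d\tau\lesssim\|U_0\|_{\mathbb X}.\tag{4.5}$$

*Proof.* The energy estimate for (4.2) is
$$\frac d{dt}\|U_j\|^2+\frac{2m}t\|v_j\|^2\le Cf_j\|U_j\|.\tag{4.6}$$
We use it alone for $t\le t_j:=\max\{1,K2^{-j}\}$, where $K$ is a large constant.

For $t\ge t_j$ we add a corrector, as in [3, 4]. Let
$$b_j=|D|^{-2}\nabla a_j,\qquad I_j=\int c^{-1}v_j\cdot b_j\,dx,$$
so that $|I_j|\lesssim2^{-j}\|U_j\|^2$. Let $\mathbb Q$ be the orthogonal projector onto gradients. Apply $|D|^{-2}\nabla$, smoothly truncated to a neighborhood of $2^j\mathcal C$, to the first equation of (4.2). By (A.1),
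$$\mathcal Db_j=c\,\mathbb Qv_j+O_{L^2}(2^{-j}f_j).$$
Since $|\mathcal Dc|+|\operatorname{div}v|\lesssim|\nabla U|$, it follows that
$$I_j'=-\|a_j\|^2+\|\mathbb Qv_j\|^2-\frac mtI_j+O(2^{-j}f_j\|U_j\|).$$

Set $\mathcal L_j=\|U_j\|^2+\frac mtI_j$. Then $\mathcal L_j=\big(1+O((2^jt)^{-1})\big)\|U_j\|^2$, which is comparable to $\|U_j\|^2$ for $t\ge t_j$ if $K$ is large. Using (4.6) and $\|\mathbb Qv_j\|\le\|v_j\|$, we obtain
$$\mathcal L_j'+\frac mt\mathcal L_j\le\frac{C}{2^jt^2}\mathcal L_j+Cf_j\sqrt{\mathcal L_j}\qquad(t\ge t_j).$$
We have $\int_{t_j}^\infty2^{-j}t^{-2}dt\le1/K$. Gronwall's lemma, combined with (4.6) on $[1,t_j]$, gives
$$
\|U_j(t)\|\lesssim\Big(\frac{1+2^j}{1+2^jt}\Big)^{m/2}\|U_j(1)\|+\int_1^t\Big(\frac{1+2^j\tau}{1+2^jt}\Big)^{m/2}f_j(\tau)\,d\tau.\tag{4.7}
$$

Both quotients are at most one, so $m/2$ may be replaced by $\nu$. Also, (4.3) with exponents $s$ and $s+\nu$ yields
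$$\sum_j2^{js}(1+2^j\tau)^\nu f_j(\tau)\lesssim\|\nabla U(\tau)\|_{L^\infty}\mathcal E_{s,\nu}(\tau).$$
Summing (4.7) and applying Gronwall's lemma with $L\le1$ proves (4.4).

For $m>2$, we have
$$\int_\tau^\infty2^j\Big(\frac{1+2^j\tau}{1+2^jt}\Big)^{m/2}dt=\frac{2(1+2^j\tau)}{m-2}.$$
Thus (4.5) follows by integrating (4.7) and using (4.4) with $(s,\nu)=(d/2,1)$. ∎

#### 4.1.2. The vorticity

**Lemma 4.2.** *We have $t^m\|\omega(t)\|_{\dot B^0_{\infty,1}}\lesssim\|\omega(1)\|_{\dot B^0_{\infty,1}}$.*

*Proof.* Write $(v\cdot\omega)_l=v_k\omega_{kl}$. Both $v\cdot\nabla v-v\cdot\omega$ and $c(a)\nabla a$ are gradients. Hence
$$\mathcal D\omega_j+\frac mt\omega_j=v\cdot\nabla\omega_j-\dot\Delta_j\operatorname{curl}(v\cdot\omega).$$
Integrate along the flow of $v$, sum over $j$ and use (A.3):
$$t^m\|\omega(t)\|_{\dot B^0_{\infty,1}}\le\|\omega(1)\|_{\dot B^0_{\infty,1}}+C\int_1^t\|v\|_{\dot B^1_{\infty,1}}\tau^m\|\omega\|_{\dot B^0_{\infty,1}}d\tau.$$
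Gronwall's lemma concludes the proof. ∎

In particular, irrotational flows remain irrotational.

#### 4.1.3. The acoustic part

Fix $\sigma_0\in(m_d/2,\sigma)$ in the setting of Theorem 3.1, and $\sigma_0\in(m_d^*/2,\sigma)$ in that of Theorem 3.2. Let $s_0=d/2+\sigma_0$.

**Lemma 4.3.** *Assume (4.1) on $I=[1,t^*]$, with $t^*\le2$. In the setting of Theorem 3.2, assume also that*
$$\sup_I\big(\|U\|_{\dot B^{d/2}}+\|U\|_{\dot B^{s_0}}\big)\le1.\tag{4.8}$$
*Then*
$$\|U\|_{L^1(I;\dot B^1_{\infty,1})}\lesssim\|U(1)\|_{\dot B^{s_0}}+\|\omega\|_{L^1(I;\dot B^0_{\infty,1})}.$$

*Proof.* Define $w_j^\pm=a_j\pm|D|^{-1}D\cdot v_j$. By (4.2) and (A.1),
$$(\partial_t+v\cdot\nabla\pm ic|D|)w_j^\pm=F_j^\pm,\qquad\|F_j^\pm\|\lesssim f_j+\|U_j\|.\tag{4.9}$$
Here the friction has been included in $F_j^\pm$. For $j\ge0$ we claim that
$$2^j\|w_j^\pm\|_{L^1(I;L^\infty)}\lesssim2^{js_0}\Big(\sup_I\|U_j\|+\int_If_j\,dt\Big).\tag{4.10}$$
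In the setting of Theorem 3.1 this follows from Proposition 5.1, because (2.1) and (4.1) give $\|\nabla_{t,x}(c,v)\|_{L^1(I;L^\infty)}\lesssim1$. In the setting of Theorem 3.2 it is Proposition 5.2.

For $j<0$, (4.10) follows from Bernstein's inequality, since $s_0<d/2+1$. Finally, the Hodge decomposition gives
$$\|U_j\|_{L^\infty}\lesssim\|w_j^+\|_{L^\infty}+\|w_j^-\|_{L^\infty}+2^{-j}\|\omega_j\|_{L^\infty}.$$
Sum (4.10) over $j$ and use (4.4) with $(s,\nu)=(s_0,0)$. ∎

#### 4.1.4. The final estimate

We now prove Proposition 4.1. Its first two terms are bounded by Lemmas 4.1 and 4.2.

For each $T=2^k<t^*$ with $k\ge0$, apply Lemma 4.3 to the rescaled solution $U^T$ of (2.2) on $[1,\min\{2,t^*/T\}]$. Condition (4.1) is scale invariant. The left side of (4.8) for $U^T$ is at most $2\mathcal E_{d/2,\sigma}(t^*)\lesssim\mathcal N$, so (4.8) holds as well. Scaling back and summing over $k$, we find
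$$L(t^*)\lesssim\sum_j\ \sum_{1\le2^k<t^*}2^{(j+k)\sigma_0}2^{jd/2}\|U_j(2^k)\|+\int_1^{t^*}\|\omega\|_{\dot B^0_{\infty,1}}dt.$$
Since $0<\sigma_0<\sigma$, the series $\sum_{n\in\mathbb Z}2^{n\sigma_0}(1+2^n)^{-\sigma}$ converges. The double sum is therefore $\lesssim\mathcal E_{d/2,\sigma}(t^*)\lesssim\mathcal N$. The integral is $\lesssim\mathcal N$ by Lemma 4.2, since $m\ge2\sigma>1$. ∎

### 4.2. Proof of global existence and uniqueness

**Step 1: Approximate solutions.** By (2.3), $\mathcal N\sim\mathcal N_0$. The data $U_0^n=\sum_{|j|\le n}\dot\Delta_jU_0$ belong to $H^\infty$ and converge to $U_0$ in $\mathbb X$. They satisfy the same bounds up to a constant, and they are irrotational if $U_0$ is.

The theory of symmetric hyperbolic systems [2, Chapter 4] provides local $H^\infty$ solutions $U^n$. These continue as long as $|U^n|\le\kappa$ and $\int\|\nabla U^n\|_{L^\infty}dt<\infty$.

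**Step 2: Uniform estimates.** For small $\delta$, Proposition 4.1 and the embedding $\dot B^{d/2}\subset L^\infty$ improve both bounds in (4.1) by a factor of two. By continuity, $U^n$ is global and satisfies the estimates of Section 4.1 for all times. In particular, (4.4) with $\nu=\min\{1,m/2\}$ and $s=d/2+1-\nu$ gives
$$\sum_j2^{j(d/2+1)}\sup_{t\ge1}t^\nu\|U^n_j(t)\|\lesssim\|U_0\|_{\mathbb X}.\tag{4.11}$$

**Step 3: Convergence and uniqueness.** We use the standard stability estimate for symmetric systems (see [4, Section 4.2]). Two solutions in $\mathcal C([1,T];\mathbb X)$ with densities bounded away from zero satisfy
$$\|(U-U')(t)\|_{\dot B^{d/2}}\le C\|(U-U')(1)\|_{\dot B^{d/2}}\exp\Big(C\int_1^t\|(U,U')\|_{\mathbb X}\,d\tau\Big),$$
where $C$ depends on their ranges and their $L^\infty_t\dot B^{d/2}$ norms. This gives uniqueness. It also shows that $U^n$ converges in $\mathcal C([1,T];\dot B^{d/2})$ for every $T$.

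The limit $U$ solves (2.1), since $U^n\to U$ uniformly on $[1,T]\times\mathbb R^d$ and $\nabla U^n$ is bounded. All the bounds pass to the limit by Fatou's lemma. By (4.11), the series $\sum_jU_j$ converges in $\dot B^{d/2+1}$ uniformly in time, so $U\in\mathcal C([1,\infty);\mathbb X)$. Now (2.3) turns Proposition 4.1, (4.5) and (4.11) into (3.1) and (3.2). This proves Theorem 3.1 and its irrotational version.

**Step 4: Uniformity in $\varepsilon$.** In Corollary 3.1 we may assume $m_0\le2$. For $m_0\le m\le3$, take $\sigma=m_0/2$ and $M=3$. Interpolation and Bernstein's inequality give
$$\mathcal N_0\lesssim\|W_0\|_{\dot B^{d/2}}+\frac\varepsilon\mu\|W_0\|_{\dot B^{d/2+1}},$$
so Theorem 3.1 applies.

For $m\ge3$, [4, Theorem 3.1] gives the solution whenever $\|W_0\|_{\dot B^{d/2}}+\varepsilon\|W_0\|_{\dot B^{d/2+1}}\le\delta'(1-2/m)^4$, with $\delta'$ independent of $\varepsilon$. Here $(1-2/m)^4\ge3^{-4}$. The irrotational case is identical. ∎

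## 5. Strichartz estimates

### 5.1. Lipschitz coefficients

**Proposition 5.1.** *Let $d\ge2$, $\sigma_0>m_d/2$, $j\ge0$, and let $I$ be an interval with $|I|\le1$. Let $c,v$ be real and smooth with bounded derivatives, and suppose that*
$$\tfrac12\le c\le2,\qquad|v|\le1,\qquad\|\nabla_{t,x}(c,v)\|_{L^1(I;L^\infty)}\le C_0.$$
*If $w$ has Fourier support in $2^j\mathcal C$ and $(\partial_t+v\cdot\nabla\pm ic|D|)w=F$, then*
$$2^j\|w\|_{L^1(I;L^\infty)}\le C(d,\sigma_0,C_0)\,2^{j(d/2+\sigma_0)}\big(\|w\|_{L^\infty(I;L^2)}+\|F\|_{L^1(I;L^2)}\big).$$

We first prove a kernel bound at unit frequency. Fix real cutoffs $\chi,\tilde\chi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ with $\chi=1$ on $\mathcal C$, $\operatorname{supp}\chi\subset\{1/2\le|\xi|\le3\}$, and $\tilde\chi=1$ on $\{1/8\le|\xi|\le8\}$. Put $p_0=\pm|\xi|\tilde\chi$, and $p_l=\xi_l\tilde\chi$ for $1\le l\le d$. For real smooth $g=(g_0,\dots,g_d)$ with bounded derivatives, define
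$$H(t)=\frac12\sum_{l=0}^d\big(g_l(t,x)p_l(D)+p_l(D)g_l(t,x)\big).$$
This operator is self-adjoint on $L^2$ and bounded on every polynomially weighted Sobolev space. The propagator $S(t,s)$ of $\partial_t+iH$ is therefore unitary and preserves the Schwartz class.

**Lemma 5.1.** *Let $0<\theta\le1$. On an interval $I'$, suppose that $1/2\le g_0\le2$, $|g|\le3$, and*
$$\|\nabla_{t,x}g(t)\|_{L^\infty}\le\beta(t),\qquad\|\nabla_x^ng(t)\|_{L^\infty}\le C_n\theta^{n-1}\beta(t)\ \ (n\ge1),\qquad\int_{I'}\beta\,dt\le\theta.$$
*Then, for $t,s\in I'$,*
$$\|\chi(D)S(t,s)\chi(D)\|_{L^1\to L^\infty}\lesssim\big(\langle t-s\rangle^{-1/2}+\theta\big)^{d-1}.$$

*Proof.* By translation and by taking adjoints, it suffices to bound
$$\mathcal K=\big\langle S(T,0)\chi(D)\delta_0,\ \chi(D)\delta_{x_0}\big\rangle,\qquad T>0.$$
Set $h=\max\{\theta,T^{-1/2}\}$. Since $|\mathcal K|\lesssim1$, we may assume that $h$ is small, and we must show $|\mathcal K|\lesssim h^{d-1}$. Note that $hT\ge h^2T\ge1$.

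**Step 1: Freezing the coefficients.** Let $\tilde g=g-g(0,0)$. Choose $t_0\in[0,T]$ with $\beta(t_0)\le h/T$. Passing from $(t,x)$ to $(0,0)$ through $(t_0,x)$ and $(t_0,0)$ gives
$$|\tilde g(t,x)|\le h(2+|x|/T),\qquad0\le t\le T.\tag{5.1}$$
Put $p=\sum_lg_l(0,0)p_l$ and $\tilde H=H-p(D)$.

Choose $\psi\in C_c^\infty$ with $\sum_{n\in\mathbb Z^d}\psi(\cdot-n)=1$. Then $\chi(D)\delta_0=\sum_{\eta\in\Gamma}e_\eta$, where
$$\hat e_\eta(\xi)=\chi(\xi)\psi\Big(\frac{\xi-\eta}h\Big),\qquad\Gamma=h\mathbb Z^d\cap\{1/4\le|\eta|\le4\}.$$
Fix $\eta$, let $w(t)=S(t,0)e_\eta$, and introduce
$$Z=\frac{D-\eta}h,\qquad J=\frac{x-t\nabla p(D)}{hT}.$$
Each is a family of $d$ commuting self-adjoint operators, and each commutes with $\partial_t+ip(D)$.

**Step 2: Commutators.** Write $\operatorname{ad}_YB=[Y,B]$. We claim that, for $Y\in\{Z,J\}$ and $|\gamma|\ge1$,
$$\|(\operatorname{ad}_Y^\gamma\tilde H)f\|\lesssim_\gamma\Big(\frac\beta h+\frac1T\Big)\big(\|f\|+\|Yf\|\big).\tag{5.2}$$
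We have $\tilde Hf(x)=\int k(x,z)f(x-z)\,dz$, with
$$k(x,z)=\frac12\sum_l\big(\tilde g_l(t,x)+\tilde g_l(t,x-z)\big)\check p_l(z).$$
For a kernel in this form, set $|k|_{n,N}=\int\langle z\rangle^N\|\nabla_x^nk(\cdot,z)\|_{L^\infty}dz$. The $L^2$ operator norm is at most $|k|_{0,0}$. Our kernel satisfies $|k|_{n,N}\lesssim h^{n-1}\beta$ for $n\ge1$.

Commutation with $D_i$, with $x_i$, or with $q(D)$ for $q\in C_c^\infty$ replaces $k$ by, respectively,
$$D_{x_i}k,\qquad z_ik,\qquad\int\check q(y)\big(k(x-y,z-y)-k(x,z-y)\big)\,dy.$$
The $(n,N)$ seminorms of these kernels are bounded by constant multiples of $|k|_{n+1,N}$, $|k|_{n,N+1}$ and $|k|_{n+1,N}$. In particular, $\|\operatorname{ad}_Z^\gamma\tilde H\|\lesssim\beta/h$.

Now expand $\operatorname{ad}_J^\gamma\tilde H$. A term containing $n\ge1$ commutations with components of $t\nabla p(D)$ has norm
$$\lesssim(hT)^{-|\gamma|}T^nh^{n-1}\beta\le\beta/h.$$
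The only other term has kernel $(hT)^{-|\gamma|}z^\gamma k$. By (5.1), this kernel is
$$O\big(T^{-1}(1+|x-z|/T)\langle z\rangle^{-d-1}\big).$$
Its action on $f$ therefore has norm $\lesssim T^{-1}(\|f\|+\|xf\|/T)$. Since $x/T=hJ+(t/T)\nabla p(D)$, this proves (5.2).

**Step 3: Propagation of moments.** For $Y\in\{Z,J\}$,
$$(\partial_t+iH)Y^\alpha w=-i\sum_{0\ne\gamma\le\alpha}\binom\alpha\gamma(\operatorname{ad}_Y^\gamma\tilde H)Y^{\alpha-\gamma}w.$$
At $t=0$ we have $\|Y^\alpha e_\eta\|\lesssim h^{d/2}$; for $Y=J$ this uses $h^2T\ge1$. Also $\int_0^T(\beta/h+1/T)\,dt\le2$. Using (5.2) and Gronwall's lemma for $\sum_{|\alpha|\le2N}\|Y^\alpha w\|$, we obtain, for every $N$,
$$\|\langle Z\rangle^{2N}w(T)\|+\|\langle J(T)\rangle^{2N}w(T)\|\lesssim_Nh^{d/2}.\tag{5.3}$$

**Step 4: Summation.** For $\zeta\in\Gamma$, let $e=e_\zeta(\cdot-x_0)$ and $y_\zeta=(x_0/T-\nabla p(\zeta))/h$. Then
$$J(T)-y_\zeta=\frac{x-x_0}{hT}-\frac{\nabla p(D)-\nabla p(\zeta)}h.$$
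Translate by $x_0$ and use the Fourier variable $\xi'=(\xi-\zeta)/h$. This operator becomes $i(h^2T)^{-1}\nabla_{\xi'}$ plus a multiplier which, with all its derivatives, is uniformly bounded on $\operatorname{supp}\psi$. Hence
$$\|\langle J(T)-y_\zeta\rangle^{2N}e\|\lesssim h^{d/2}.$$
By (5.3) and the inequality $\langle y_\zeta\rangle\lesssim\langle y\rangle\langle y-y_\zeta\rangle$, we get $|\langle w(T),e\rangle|\lesssim h^d\langle y_\zeta\rangle^{-2N}$.

The bound on $Z$ in (5.3) gives $|\langle w(T),e\rangle|\lesssim h^d\langle(\zeta-\eta)/h\rangle^{-2N}$. Take the geometric mean of the two bounds, with $N=d+1$:
$$|\mathcal K|\lesssim h^d\sum_{\eta,\zeta\in\Gamma}\Big\langle\frac{\zeta-\eta}h\Big\rangle^{-N}\langle y_\zeta\rangle^{-N}\lesssim h^d\sum_{\zeta\in\Gamma}\langle y_\zeta\rangle^{-N}.$$
On $\Gamma$, the vector $\nabla p(\zeta)$ equals a constant plus $\pm g_0(0,0)\zeta/|\zeta|$. For $r\ge1$, the condition $|y_\zeta|\le r$ thus confines $\zeta/|\zeta|$ to a cap of radius $O(rh)$. This leaves $O(r^{d-1}/h)$ points of $\Gamma$. Summing over dyadic $r$ gives $|\mathcal K|\lesssim h^{d-1}$. ∎

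*Proof of Proposition 5.1.* Rescale space and time by $R=2^j$. Now $|I|\le R$ and $w$ has Fourier support in $\mathcal C$. The function $\beta=\|\nabla_{t,x}(c,v)\|_{L^\infty}$ still has integral at most $C_0$. With $E=\|w\|_{L^\infty L^2}+\|F\|_{L^1L^2}$, we must show that $\|w\|_{L^1L^\infty}\lesssim R^{\sigma_0}E$.

Choose
$$\theta=R^{-1/3}\quad(d=2),\qquad\theta=R^{-1/d}\quad(d\ge3).$$
Split $I$ into $O(\theta^{-1})$ intervals $I'$ with $\int_{I'}(\beta+R^{-1})\,dt\le\theta$. Let $g$ be the spatial convolution of $(c,v)$ with $\theta^d\phi(\theta\,\cdot)$, where $\phi\in C_c^\infty$ is nonnegative with integral one. The hypotheses of Lemma 5.1 hold on each $I'$, and $\|g-(c,v)\|_{L^\infty}\lesssim\beta/\theta$. Together with (A.1), this gives
$$\|(\partial_t+iH)w\|_{L^1(I';L^2)}\lesssim E.$$

By the $TT^*$ argument, Lemma 5.1 and Young's inequality in time, for every $s\in I'$,
$$\|\chi(D)S(\cdot,s)f\|_{L^2(I';L^\infty)}\lesssim\Lambda\|f\|,\qquad\Lambda^2=\int_0^{\theta R}\big(\langle t\rangle^{-1/2}+\theta\big)^{d-1}dt.$$
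For $d\ge3$ we have $\Lambda^2\lesssim\log(2+R)$, since $\theta^dR=1$. For $d=2$ we have $\Lambda^2\lesssim(\theta R)^{1/2}+\theta^2R\lesssim R^{1/3}$.

Since $w=\chi(D)w$, Duhamel's formula gives $\|w\|_{L^2(I';L^\infty)}\lesssim\Lambda E$. Apply the Cauchy–Schwarz inequality on each $I'$ and sum:
$$\|w\|_{L^1(I;L^\infty)}\lesssim\theta^{-1}(\theta R)^{1/2}\Lambda E\lesssim R^{m_d/2}\log^{1/2}(2+R)\,E.$$
Since $\sigma_0>m_d/2$, the proposition follows. ∎

### 5.2. Irrotational flows

We use the following theorem of Smith and Tataru [15, Section 1]. It is written there in scalar notation. As is customary, we apply it to a vector-valued unknown with the same scalar operator acting on each component. Only Theorem 3.2 depends on it.

**Theorem 5.1** (Smith–Tataru). *Consider*
$$g^{\alpha\beta}(\mathbf u)\partial_\alpha\partial_\beta\mathbf u=q^{\alpha\beta}(\mathbf u)(\partial_\alpha\mathbf u,\partial_\beta\mathbf u).\tag{5.4}$$
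*Here $g$ is Lorentzian, $g^{00}=-1$, and $g,g^{-1},q$ are smooth and bounded with all their derivatives. Let $s>7/4$ if $d=2$, and $s>(d+1)/2$ if $d=3,4,5$.*

*For data in a bounded subset of $H^s\times H^{s-1}$, there is a unique solution in $\mathcal CH^s\cap\mathcal C^1H^{s-1}$ with $\partial\mathbf u\in L^2L^\infty$, on an interval of uniform length $T_0$. On that interval, solutions of $g^{\alpha\beta}(\mathbf u)\partial_\alpha\partial_\beta\phi=0$ satisfy, uniformly in the data and in $t_0$,*
$$\|\langle D\rangle^r\phi\|_{L^2L^\infty}\lesssim\|(\phi,\partial_t\phi)(t_0)\|_{H^1\times L^2},\tag{5.5}$$
*provided that $r<1/4$ for $d=2$, and $r<(3-d)/2$ for $d=3,4,5$.*

For $d=2$, [15] gives the stronger norm $L^4L^\infty$ in (5.5).

**Proposition 5.2.** *Let $2\le d\le5$ and $m_d^*/2<\sigma_0<1$. Let $U$ be an irrotational $H^\infty$ solution on $I=[1,t^*]\subset[1,2]$ satisfying (4.1) and (4.8). Then (4.10) holds for $j\ge0$.*

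*Proof.* **Step 1: Localizing the metric.** Let
$$\Box_U=\partial_t^2+2v\cdot\nabla\partial_t+(v_kv_l-c^2\delta_{kl})\partial_k\partial_l.$$
Apply $\mathcal D$ to (2.1) and use $\nabla\operatorname{div}v=\Delta v$. This gives
$$\Box_UU=Q(U)(\partial U,\partial U)+\frac mt\Big(c\operatorname{div}v,\ -\mathcal Dv+\frac vt\Big),$$
where $Q(U)$ is a quadratic form with smooth coefficients.

Adjoin $\tau=t$ and the constant $m$ as unknowns; both are annihilated by $\Box_U$. After inserting factors $\partial_t\tau=1$ in the last term, the vector $\mathbf u=(U,\tau,m)$ solves a system of the form (5.4). We truncate $v$, $c$ and $q$, as functions of $\mathbf u$, outside a fixed neighborhood of its range, keeping $c$ bounded below.

Let $\psi_n=\psi(\cdot-n)$ for $n\in\mathbb Z^d$, where now $\psi\in C_c^\infty$ equals one on $[-2,2]^d$. Given $t_0\in I$, multiply $(\mathbf u,\partial_t\mathbf u)(t_0)$ by a translate of a fixed cutoff, equal to one on a large ball centered at $n$. By (4.8) and (2.1), these data are bounded in $H^{s_0}\times H^{s_0-1}$, uniformly in $n$ and $t_0$.

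Theorem 5.1 gives solutions $\mathbf u^n$ on $I'=I\cap[t_0,t_0+T_0]$. They are smooth, since their data are smooth and $\partial\mathbf u^n\in L^1L^\infty$. By finite speed of propagation, $\mathbf u^n=\mathbf u$ on $I'\times\operatorname{supp}\psi_n$. A bounded number of such intervals cover $I$, so it suffices to work on $I'$.

**Step 2: A wave system for the block.** Write
$$w=w_j^\pm,\qquad F=F_j^\pm,\qquad B=v\cdot\nabla\pm ic|D|,\qquad\tilde f_j=f_j+\|U_j\|.$$
For $X\in\{\partial_k,|D|\}$, apply $X\chi(2^{-j}D)$ to (4.9). By (A.1),
$$(\partial_t+B)Xw=O_{L^2}(2^j\tilde f_j).\tag{5.6}$$
Comparing this with the derivative of (4.9) gives $\|F\|_{H^1}\lesssim2^j\tilde f_j$.

Put $w'=-Bw$. By (5.6), modulo $O_{L^2}(2^j\tilde f_j)$,
$$
\begin{aligned}
\partial_tw'&\equiv\big(v_kv_l\partial_k\partial_l\pm2ic\,v\cdot\nabla|D|+c^2\Delta\big)w,\\
2v\cdot\nabla w'&\equiv\big(-2v_kv_l\partial_k\partial_l\mp2ic\,v\cdot\nabla|D|\big)w.
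\end{aligned}
$$
Therefore
$$\partial_tw=w'+F,\qquad\partial_tw'+2v\cdot\nabla w'+(v_kv_l-c^2\delta_{kl})\partial_k\partial_lw=G,$$
with $\|G\|\lesssim2^j\tilde f_j$. This is the first-order form of $\Box_U$, with source $(F,G)$.

**Step 3: Summation.** The pair $\psi_n(w,w')$ solves the same system with the metric of $\mathbf u^n$. Its source is $\psi_n(F,G)$, plus an error in the second component of size $O(|w'|+|\nabla w|+|w|)$ supported in $\operatorname{supp}\psi_n$.

The exponent $r=2-s_0$ is admissible in (5.5). Duhamel's formula, Minkowski's inequality and the bounded overlap of the supports give
$$\Big(\sum_n\|\langle D\rangle^r(\psi_nw)\|_{L^2(I';L^\infty)}^2\Big)^{1/2}\lesssim2^j\Big(\sup_I\|U_j\|+\int_If_j\,dt\Big).$$
On $n+[-1,1]^d$ we have $w=\chi(2^{-j}D)(\psi_nw)+O(\|w\|)$, by the rapid decay of $\check\chi$. Hence
$$\|w\|_{L^\infty}\lesssim2^{-jr}\sup_n\|\langle D\rangle^r(\psi_nw)\|_{L^\infty}+\|w\|.$$
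Since $1-r=s_0-1>0$, the last two estimates imply (4.10). ∎

## 6. Blow-up for weak damping

We prove Theorem 3.3 in the variables of Section 2.1. With $\tilde P=P/P'(\bar\rho)$, the system reads
$$\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad\partial_t(\rho v)+\operatorname{div}(\rho v\otimes v)+\nabla\tilde P(\rho)+\frac mt\rho v=0.$$

### 6.1. Data concentrated on a slab

Write $x=(x_1,x')$ and fix a nonzero, nonnegative $\phi\in C_c^\infty((-1,1)^d)$. For large $T$, set
$$R=\sqrt T,\qquad A=T^{m/2-1}\log T,\qquad\rho(1,x)=\bar\rho+A\phi(x_1,x'/R),\qquad v(1,x)=0.$$
Since $m<(5-d)/2$, we have $A\to0$ and, for every $k$,
$$\|\rho(1)-\bar\rho\|_{H^k}\lesssim T^{\frac m2-1+\frac{d-1}4}\log T\longrightarrow0.$$
Suppose that a $C^1$ solution with $\rho>0$ exists on $[1,T]$. We derive a contradiction for large $T$.

**Step 1: The support.** On compact sets, (2.1) gives $\partial_t|U|^2+2\operatorname{div}(av)\le C|U|^2$. Integrating over backward cones of slope one shows that $U(t)$ is supported in
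$$K_t=\big\{x:\operatorname{dist}\big(x,[-1,1]\times[-R,R]^{d-1}\big)\le t-1\big\}.$$
Let $r=\operatorname{dist}(x',[-R,R]^{d-1})$. On $K_t$ we have $x_1\le1+\sqrt{t^2-r^2}\le1+t-r^2/(2R^2)$, because $t\le R^2$. Consequently,
$$\int_{K_t}e^{kx_1}dx\lesssim e^{kt}R^{d-1}\qquad(k=1,2).\tag{6.1}$$

**Step 2: A differential inequality.** Let
$$F(t)=R^{1-d}\int(\rho-\bar\rho)e^{x_1}dx,\qquad\Phi=\min\{|\rho-\bar\rho|,|\rho-\bar\rho|^2\}.$$
Define $\Pi$ by $\Pi''=\tilde P'/\rho$ and $\Pi(\bar\rho)=\Pi'(\bar\rho)=0$. The energy $\int(\frac12\rho|v|^2+\Pi(\rho))\,dx$ is nonincreasing, and $\Pi(\rho)\gtrsim\Phi$. Hence $\int\Phi\,dx\lesssim A^2R^{d-1}$. Using $|\rho-\bar\rho|\le\Phi+\sqrt\Phi$, the Cauchy–Schwarz inequality and (6.1), we get
$$|F(t)|\lesssim Ae^t.\tag{6.2}$$

The assumptions on $P$ give $\tilde P(\rho)-\tilde P(\bar\rho)-(\rho-\bar\rho)\gtrsim\Phi$. Testing the equations against $e^{x_1}$ therefore yields
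$$
\begin{aligned}
F''+\frac mtF'-F&=R^{1-d}\int\big(\rho v_1^2+\tilde P(\rho)-\tilde P(\bar\rho)-(\rho-\bar\rho)\big)e^{x_1}dx\\
&\gtrsim R^{1-d}\int\Phi e^{x_1}dx=:N.
\end{aligned}
$$
Again by (6.1), $e^{-t}|F|\lesssim e^{-t}N+(e^{-t}N)^{1/2}$. The left side is bounded by (6.2), so $N\gtrsim e^{-t}F^2$. Thus
$$F''+\frac mtF'-F\gtrsim e^{-t}F^2,\qquad F(1)\sim A,\qquad F'(1)=0.\tag{6.3}$$

**Step 3: Growth.** Let $\varphi$ solve $(t^m\varphi')'=t^m\varphi$ with $\varphi(1)=1$ and $\varphi'(1)=0$. Then $\varphi\ge1$. The function $t^{m/2}\varphi$ solves $G''=(1+\frac{m(m-2)}{4t^2})G$, which has a basis of solutions $e^{\pm t}(1+o(1))$. Hence $\varphi\sim t^{-m/2}e^t$ on $[1,\infty)$.

For $y=F/\varphi$, (6.2) and (6.3) become
$$(t^m\varphi^2y')'\gtrsim t^{-m/2}e^{2t}y^2,\qquad y(1)\sim A,\qquad y'(1)=0,\qquad y\lesssim AT^{m/2}.$$
So $y$ is nondecreasing. Since $t^m\varphi^2\sim e^{2t}$, integration over $[t-1,t]$ gives
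$$y'(t)\gtrsim T^{-m/2}y(t-1)^2\qquad(2\le t\le T).$$

Define $\tau_0=1$ and $\tau_{k+1}=\tau_k+1+C2^{-k}T^{m/2}/A$, with $C$ large. By induction, $y(\tau_k)\ge2^ky(1)$ as long as $\tau_k\le T$. But $\tau_k\le1+k+2CT/\log T$, so $k=\lceil2\log_2T\rceil$ is allowed when $T$ is large. This gives $AT^2\lesssim AT^{m/2}$, a contradiction. The first assertion of Theorem 3.3 is proved.

### 6.2. The obstruction due to vorticity

Let $X$ be the flow of $v$ with $X(1,x)=x$. Since $\mathcal D(t^mv)$ is a gradient, Kelvin's circulation theorem gives
$$t^m(\partial_xX)^{\mathsf T}\,\omega(t,X)\,\partial_xX=\omega(1).$$
If $\nabla v\in L^1([1,\infty);L^\infty)$, then $\partial_xX$ is bounded. Hence $\|\omega(t)\|_{L^\infty}\gtrsim t^{-m}\|\omega(1)\|_{L^\infty}$. For $m\le1$ and $\omega(1)\not\equiv0$ the right side is not integrable, a contradiction. This completes the proof of Theorem 3.3. ∎

## Appendix

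The following commutator estimates are classical (see [2, Chapter 2]). We include their short proofs.

**Lemma A.1.** *For $\psi\in C_c^\infty$ and $1\le p\le\infty$,*
$$\|[g,\psi(2^{-j}D)]f\|_{L^p}\lesssim2^{-j}\|\nabla g\|_{L^\infty}\|f\|_{L^p}.\tag{A.1}$$
*For $f,g,v\in H^\infty$, $\omega=\operatorname{curl}v$ and $s>0$,*
$$\sum_j2^{js}\|[g,\dot\Delta_j]\nabla f\|\lesssim\|\nabla g\|_{L^\infty}\|f\|_{\dot B^s}+\|\nabla f\|_{L^\infty}\|g\|_{\dot B^s},\tag{A.2}$$
$$\sum_j\|v\cdot\nabla\omega_j-\dot\Delta_j\operatorname{curl}(v\cdot\omega)\|_{L^\infty}\lesssim\|v\|_{\dot B^1_{\infty,1}}\|\omega\|_{\dot B^0_{\infty,1}}.\tag{A.3}$$

*Proof.* The commutator in (A.1) has kernel $2^{jd}\check\psi(2^j(x-y))(g(x)-g(y))$, so Young's inequality applies.

Let $\tilde\Delta_j=\sum_{|k-j|\le2}\dot\Delta_k$. For (A.2), split $g=g^\flat+g^\sharp$ with $g^\flat=\dot S_{j-5}g$. By Fourier support, $[g^\flat,\dot\Delta_j]\nabla f=[g^\flat,\dot\Delta_j]\nabla\tilde\Delta_jf$. By (A.1), its norm is $\lesssim\|\nabla g\|_{L^\infty}\|\tilde\Delta_jf\|$. The contribution of $g^\sharp$ is $\lesssim\|\nabla f\|_{L^\infty}\sum_{k\ge j-5}\|\dot\Delta_kg\|$. Both sum as claimed, since $s>0$.

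For (A.3), split $v$ in the same way. The two terms containing $v^\sharp$ are $\lesssim2^j\|v^\sharp\|_{L^\infty}\|\omega\|_{L^\infty}$, and their sum over $j$ is $\lesssim\|v\|_{\dot B^1_{\infty,1}}\|\omega\|_{L^\infty}$.

In the terms containing $v^\flat$, we may replace $\omega$ by $\tilde\Delta_j\omega$. Since the latter is a curl,
$$\operatorname{curl}(v^\flat\cdot\tilde\Delta_j\omega)=v^\flat\cdot\nabla\tilde\Delta_j\omega+O\big(|\nabla v^\flat||\tilde\Delta_j\omega|\big).$$
By (A.1), these terms contribute $\lesssim\|\nabla v\|_{L^\infty}\|\tilde\Delta_j\omega\|_{L^\infty}$. Summing over $j$ proves (A.3). ∎
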